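\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}

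\begin{document}

\title{Mixed Tate classifying spaces detected by Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classifying space of a complex linear algebraic group has a mixed Tate motive, with integral coefficients, as soon as its Chow groups do not grow under extensions of the base field. The same holds for smooth Deligne--Mumford quotient stacks with projective coarse space. As an application, three of the six properties of finite groups in a question of Totaro are equivalent.
\end{abstract}

\maketitle

\section{Introduction}

A quotient stack $\Xc$ over $\Cb$ has the \emph{Chow K\"unneth property} if the product
\[
\CH_*(\Xc)\otimes \CH_*(S)\longrightarrow \CH_*(\Xc\times S)
\]
is bijective for every variety $S$. It has the \emph{weak Chow K\"unneth property} if $\CH_*(\Xc)\to \CH_*(\Xc_K)$ is surjective for every finitely generated field $K/\Cb$. It is \emph{mixed Tate} if its compactly supported motive lies in the localising subcategory of Voevodsky's category generated by the motives $\Zb(j)$. In \cite{motive}, Totaro proved that
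\begin{equation}\label{eq:arrows}
\text{mixed Tate}\ \Longrightarrow\ \text{Chow K\"unneth}\ \Longrightarrow\ \text{weak Chow K\"unneth},
\end{equation}
and he reversed both arrows for smooth proper schemes \cite[Theorem 4.1]{motive}. For open varieties this is impossible. The complement of a genus one curve in $\Ab^2$ has the Chow K\"unneth property and is not mixed Tate.

Classifying spaces lie between these two cases. For a finite group $G$, Totaro asks in \cite[Introduction and \S 9]{motive} whether six properties of $BG$ are equivalent. They are the three in \eqref{eq:arrows}, stable rationality, triviality of the birational motive, and triviality of the class in the Grothendieck ring of stacks. The mixed Tate property has since been verified for further groups \cite{pad,sella}, and Scavia has related it to Ekedahl's invariants \cite{scavia}. To our knowledge, neither arrow in \eqref{eq:arrows} had been reversed for $BG$. Here we reverse both. The other three properties in Totaro's list are not considered.

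\begin{theorem}\label{thm1}
Let $\Xc$ be a connected, smooth and separated Deligne--Mumford quotient stack over $\Cb$ whose coarse space is projective, for example $BG$ with $G$ finite. The following are equivalent.
\begin{enumerate}[(a)]
\item The product $\CH^*(\Xc)\otimes\CH^*(\Xc)\to\CH^*(\Xc\times\Xc)$ is surjective.
\item $\Xc$ has the weak Chow K\"unneth property.
\item $\Xc$ has the Chow K\"unneth property.
\item $\Xc$ is mixed Tate.
\end{enumerate}
\end{theorem}

The proof is completed in \S\ref{sec:first}. With rational coefficients the statement follows by decomposing the diagonal as in \cite{bs}, but it then says nothing about $BG$. Integrally that argument is unavailable, because there is no pushforward from a stack to a point.

Our argument bears some resemblance to the method by which Braunling and Groechenig \cite{bg} split the $K$-groups of $\Zb$ off the localised $K$-theory of varieties. They use split tori to turn sums into products, and then invert $\Gm$. Their realisation survives this inversion because, once weights are truncated, the class of $\Gm$ is inverted by a geometric series. A single weight then recovers what they started with.

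In our setting, a realisation with bounded weights lets us trade a stack for a torus bundle over it (Lemma \ref{lem:bundles}). The Euler class also turns sums into products. Inverting it by a geometric series and reading off one coefficient gives a retraction onto the Chow ring of a fixed locus (Proposition \ref{prop:fixed}). Finally, we embed the realisation of the stack into that of a variety, to which the diagonal argument can be applied (Proposition \ref{prop:seifert}).

\begin{corollary}\label{cor1}
For a finite group $G$, the three properties in \eqref{eq:arrows} are equivalent for $BG$. Each of them implies that Ekedahl's invariants $H^i(\{BG\})$ vanish for all $i\neq0$.
\end{corollary}

The last two sections remove the finiteness of the stabilisers, by combining the same retractions with geometric invariant theory.

\begin{theorem}\label{thm2}
Let $G$ be any complex linear algebraic group, acting on a connected smooth projective variety $Y$. Then (a)--(d) are equivalent for $\Xc=[Y/G]$. In particular, they are equivalent for $BG$.
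\end{theorem}

\begin{corollary}\label{cor2}
If $BG$ is mixed Tate, then so is $BC_G(S)$ for every torus $S\subset G$.
\end{corollary}

Both are proved in \S\ref{sec:second}.

Several ideas are borrowed. The passage from $G$ to a torus acting on $\GL_n/G$ is Quillen's \cite{quillen}. The coaction used in Proposition \ref{prop:fixed} goes back to Duflot \cite{duflot}; for Chow rings see \cite{book}, and Hemminger's computation of Lannes's functor \cite{hemminger}, which is a close relative of that proposition. The interplay of Euler classes with Poincar\'e duality is familiar from Benson and Carlson \cite{bc}. Approximation of a motive by Tate motives is studied in \cite{adjoint}.

\section{Preliminaries}

\subsection{Conventions}
We work over $\Cb$. A variety is a reduced separated scheme of finite type, possibly reducible. A \emph{stack} is a quotient $[Y/G]$, where $G$ is a linear algebraic group and $Y$ is a smooth quasi-projective variety with an ample $G$-linearised line bundle. Such a bundle always exists if $Y$ is projective or $G$ is connected. Chow groups of stacks are those of \cite{eg}.

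An embedding $G\subset\GL_n$ gives $[Y/G]=[E/\GL_n]$ with $E=\GL_n\times^GY$. We call $E$ a \emph{frame variety} of the stack.

\subsection{Voevodsky motives}
Let $\DM$ be the big category of motives over $\Cb$ with integral coefficients. We use the following facts from \cite[\S\S3.5, 4.1--4.3]{voe} and \cite{deglise}; see also \cite[\S5]{motive}.

\begin{enumerate}[(M1)]
\item Every variety $X$ has motives $M(X)$ and $M^c(X)$, which agree if $X$ is proper. The first is homotopy invariant and satisfies Mayer--Vietoris for open covers. The second has localisation triangles. Both are represented by presheaves, which are functorial for all morphisms in the first case, and for proper pushforward and restriction to open subsets in the second.
\item If $X$ is smooth of pure dimension $d$, then $M(X)$ is compact, with dual $M^c(X)(-d)[-2d]$. It lies in the thick subcategory generated by the smooth projective varieties of dimension at most $d$. The group $\Hom(M(X),\Zb(j)[i])$ vanishes for $j<0$ and equals $\CH^j(X)$ for $i=2j$.
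\item Smooth varieties satisfy the projective bundle formula. Smooth closed pairs have Gysin triangles, which commute with smooth base change and satisfy the projection formula. For a vector bundle $V$ of rank $m$ on $X$, the Gysin triangle of the zero section is
\[
M(X)(m)[2m-1]\xrightarrow{\ \delta\ } M(V\setminus0)\longrightarrow M(X)\xrightarrow{\ c_m(V)\ }M(X)(m)[2m].
\]
\end{enumerate}

\begin{theorem}[Totaro {\cite[\S\S7--8]{motive}}]\label{thm:totaro}
The implications \eqref{eq:arrows} hold for every stack. A stack with frame variety $E$ is mixed Tate if and only if $M^c(E)$ is mixed Tate.
\end{theorem}

\subsection{Decomposable stacks}
For a commutative ring $R$, write $C^*=\CH^*\otimes R$.

\begin{definition}
A stack is \emph{$R$-decomposable} if $C^*(\Xc)\otimes C^*(\Xc)\to C^*(\Xc\times\Xc)$ is surjective for each of its connected components $\Xc$.
\end{definition}

Condition (a) is $\Zb$-decomposability, and it implies $R$-decomposability for every $R$. Decomposability passes to open substacks, since restriction is surjective on Chow groups.

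\subsection{Realisations with bounded weights}
For $A\in\DM$ and a smooth variety $S$, put
\[
h^{i,j}(S)=\Hom(M(S),A(j)[i]),\qquad h(S)=\bigoplus_{i,j}h^{i,j}(S).
\]
We call $j$ the \emph{weight}.

\begin{definition}
We call $A$ a \emph{test object} if $h(\operatorname{Spec}\Cb)=0$ and there is an integer $j_0$ such that $h^{i,j}(S)=0$ for all $i$, all $j<j_0$ and all smooth $S$. For $R=\Qb$ or $R=\Fb_p$, it is \emph{$R$-linear} if every $h(S)$ is an $R$-vector space.
\end{definition}

\begin{lemma}\label{lem:test}
Let $E$ be a connected smooth variety. Suppose that $h(E)=0$ for every prime field $R$ and every $R$-linear test object. Then $M^c(E)$ is mixed Tate.
\end{lemma}

\begin{proof}
Let $d=\dim E$, and let $\mathcal C$ be the localising subcategory generated by the $\Zb(j)$ with $j\le d$. These generators are compact. By \cite{neeman} there is therefore a triangle
\[
N\longrightarrow M(E)\longrightarrow A\longrightarrow N[1]
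\]
with $N\in\mathcal C$ and $\Hom(\mathcal C,A)=0$.

Let $S$ be smooth and $j>d$. By (M2), the compact object $M(S)(j)[i]$ has no non-zero maps to $M(E)$, nor to any shift of a generator of $\mathcal C$. Hence it has none to $A$. So $h$ vanishes in weights below $-d$. On a point it also vanishes in the other weights, since $\Hom(\mathcal C,A)=0$. Thus $A$ is a test object.

So are $A\otimes\Zb/p$ and $A\otimes\Qb$, and these are linear. By hypothesis, every prime acts bijectively on $h(E)$, and $h(E)\otimes\Qb=0$. Hence $h(E)=0$. In particular $M(E)\to A$ is zero, so $M(E)$ is a summand of $N$. Being compact, $M(E)$ then lies in the thick subcategory generated by the $\Zb(j)$ \cite{neeman}. That subcategory is closed under duals, and (M2) finishes the proof.
\end{proof}

\begin{construction}
Let $A$ be a test object. We extend $h$ to stacks by
\[
h^{i,j}([Y/G])=h^{i,j}((Y\times U)/G).
\]
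Here $U$ is an open subset of a representation, with complement of codimension greater than $j-j_0$, on which $G$ acts freely with quasi-projective quotient. A stack $\Xc$ is \emph{acyclic} if $h(\Xc)=0$.
\end{construction}

\begin{proof}[Details]
Removing a closed subset of codimension greater than $j-j_0$ from a smooth variety does not change $h^{*,j}$. To see this, stratify the subset by smooth varieties and use Gysin triangles. The double fibration argument of \cite{eg} now shows that the definition is independent of the choices.

Any finite set of weights is computed on a single smooth variety. So $h(\Xc)$ is a module over $\CH^*(\Xc)$, is homotopy invariant, vanishes in weights below $j_0$, and inherits the properties in (M3).
\end{proof}

\section{Retracts from torus actions}\label{sec:torus}

From now on $R$ is $\Qb$ or $\Fb_p$, and $A$ is a fixed $R$-linear test object. Decomposable means $R$-decomposable. Our aim is to show that decomposable stacks of the relevant kinds are acyclic.

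\subsection{Inverting $\Gm$}
In a Grothendieck ring, passing to a $\Gm$-torsor multiplies by $\mathbb L-1$, and this is invertible after truncating weights. The next lemma is the counterpart for individual stacks.

\begin{lemma}\label{lem:bundles}
Let $\Pc\to\Xc$ be a composite of morphisms of the following types:
\begin{enumerate}[(i)]
\item a torsor under a vector bundle;
\item a projective bundle;
\item a torsor under a product of general linear groups;
\item the complement of the zero section in a vector bundle of positive rank.
\end{enumerate}
Then $\Pc$ is acyclic if and only if $\Xc$ is, and $\Pc$ is decomposable if and only if $\Xc$ is. The second equivalence holds over any coefficient ring.
\end{lemma}

\begin{proof}
We may assume $\Xc$ connected. In case (i), neither $h$ nor the Chow groups change. Case (ii) follows from the projective bundle formula for $\Pc\to\Xc$ and for $\Pc\times\Pc\to\Xc\times\Xc$.

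Let $\Pc$ be a $\Gm$-torsor with Chern class $\xi$. By the Gysin sequence, $\Pc$ is acyclic if and only if $\xi$ acts bijectively on $h(\Xc)$. Since $\xi$ raises weights and the weights are bounded below, this means $h(\Xc)=0$. Moreover,
\[
C^*(\Pc)=C^*(\Xc)/(\xi),\qquad C^*(\Pc\times\Pc)=C^*(\Xc\times\Xc)/(\xi\times1,\,1\times\xi).
\]
So decomposability passes from $\Xc$ to $\Pc$, and it passes back by induction on the degree.

Case (iv) is a $\Gm$-torsor over a projective bundle. A $\GL_n$-torsor is a tower of type (i) over a torus torsor over a flag bundle, which gives (iii).
\end{proof}

We note one instance of (i). Suppose $G=U\rtimes L$ with $U$ unipotent. Filtering $U$ by its descending central series shows that $[Y/L]\to[Y/G]$ is a tower of type (i).

\subsection{The retraction onto a fixed locus}
Let a torus $T$ act on a connected smooth quasi-projective variety $Z$. Let $D\subset T$ be a subgroup, with $D\cong\mu_p$ if $R=\Fb_p$ and $D\cong\Gm$ if $R=\Qb$. Let $i\colon F\to Z$ be a connected component of the fixed locus $Z^D$. It is smooth and $T$-stable.

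\begin{proposition}\label{prop:fixed}
The map $i_*\colon C^*_T(F)\to C^*_T(Z)$ has a retraction. If $Z$ is decomposable, then so is $F$.
\end{proposition}

\begin{proof}
As $D$ acts trivially on $F$, we have $C^*_{T\times D}(F)=C^*_T(F)[t]$, where $t$ is the Chern class of a generating character of $D$. The multiplication $T\times D\to T$ induces a ring homomorphism
\[
\mu\colon C^*_T(F)\longrightarrow C^*_T(F)[t],\qquad \mu(a)|_{t=0}=a.
\]

Let $N$ be a $T$-equivariant bundle of rank $c$ on $F$ with $N^D=0$, and let $e(N)$ be its top Chern class. Decompose $N$ into $D$-eigenbundles. All their weights are non-zero in $R$, so
\[
\mu(e(N))=ut^c+(\text{lower powers of }t),\qquad u\in R^\times.
\]
A geometric series inverts this element in $C^*_T(F)((t^{-1}))$. Thus $N\mapsto\mu(e(N))$ sends direct sums to products of units.

Take for $N$ the normal bundle of $F$. For $x\in C_T^*(Z)$ define
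\[
\rho(x)=\frac{\mu(i^*x)}{\mu(e(N))}\in C^*_T(F)((t^{-1})),\qquad r(x)=\text{the coefficient of }t^0\text{ in }\rho(x).
\]
Since $i^*i_*a=a\,e(N)$, we have $\rho(i_*a)=\mu(a)$ and $r(i_*a)=a$. This is the retraction.

Now apply the same construction to $T\times T$ acting on $Z\times Z$, to the diagonal copy of $D$, and to the component $F\times F$. Denote the resulting maps by $\rho_2$ and $r_2$. The Euler class is multiplicative, so $\rho_2(x\times y)=\rho(x)\times\rho(y)$. Both series involve only finitely many positive powers of $t$. Hence $r_2(x\times y)$ is a finite sum of exterior products.

If $Z$ is decomposable, then so is $[Z/T]$ by Lemma \ref{lem:bundles}. Since $r_2$ is surjective, $[F/T]$ is decomposable. By the same lemma, so is $F$.
\end{proof}

\begin{corollary}\label{cor:fixed}
If $Z$ is decomposable, then so is $Z^T$.
\end{corollary}

\begin{proof}
We use induction on $\dim Z$, and may assume that $T\ne1$ acts faithfully. Choose $D$ as above. The components of $Z^D$ are decomposable and have smaller dimension, and $Z^T=(Z^D)^T$.
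\end{proof}

\subsection{Seifert varieties}

\begin{definition}
A \emph{Seifert variety of rank $n$} is a connected smooth variety $Z$ with an action of $T=\Gm^n$ such that
\begin{enumerate}[(i)]
\item all stabilisers are finite;
\item there is an invariant affine morphism $\pi\colon Z\to B$ to a projective variety, with $\Oo_B=(\pi_*\Oo_Z)^T$.
\end{enumerate}
\end{definition}

Such a variety is quasi-projective. Its connected smooth closed $T$-stable subvarieties are again Seifert, and $T$ may be replaced by its quotient by the kernel of the action. A Seifert variety is not proper when $n>0$, but it has the following substitute for Poincar\'e duality. We postpone the proof to \S\ref{sec:claim}.

\begin{claim}\label{claim}
A Seifert variety $Z$ of rank $n$ satisfies $M^c(Z)\cong M(Z)[n]$.
\end{claim}

\subsection{The incoming and the outgoing map}

\begin{proposition}\label{prop:seifert}
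A decomposable Seifert variety is acyclic.
\end{proposition}

\begin{proof}
We use induction on $\dim Z$, and may assume that $T=\Gm^n$ acts faithfully. Put $H_0=h([Z/T])$. By Lemma \ref{lem:bundles}, it suffices to show that $H_0=0$.

\smallskip
\emph{Step 1. For every character $\chi$ of $T$, the class $c_1(\chi)$ acts nilpotently on $H_0$.}
We show by induction on $\dim V$ that $c_1(\chi)^{\dim V+1}[V]$ annihilates $H_0$, for every irreducible closed $T$-stable $V\subset Z$. The case $V=Z$ is the assertion.

Suppose first that $R=\Fb_p$ and that a subgroup $D\cong\mu_p$ acts trivially on $V$. Then $V$ lies in a component $i\colon F\to Z$ of $Z^D$. This component is Seifert and has smaller dimension than $Z$. It is decomposable by Proposition \ref{prop:fixed}. So $F$ is acyclic by the induction on $\dim Z$, and hence so is $[F/T]$. Write $[V]=i_*a$. For $x\in H_0$ the projection formula gives
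\[
[V]\cdot x=i_*(a\cdot i^*x)=0.
\]

In all other cases, the kernel of the action on $V$ has finite order $l$ invertible in $R$. Then $\chi^l$ is the weight of a non-zero rational eigenfunction $f$ on $V$, and $l\,c_1(\chi)[V]=\pm[\operatorname{div}f]$. The components of $\operatorname{div}f$ are $T$-stable of dimension $\dim V-1$, so the induction on $\dim V$ applies.

\smallskip
\emph{Step 2. We construct a variety $X$, an injection $H_0\to h(X)$ and a surjection $h(X)\to H_0$.}
Let $\chi_1,\dots,\chi_n$ be the coordinate characters, and put $x_i=c_1(\chi_i)$. Choose $m\geq1$ such that every $x_i^m$ annihilates $H_0$. Put
\[
m_j=2^{j-1}m,\qquad W_j=\chi_j^{\oplus m_j}\setminus0,\qquad H_j=h([Z\times W_1\times\dots\times W_j/T]).
\]
Suppose that every $x_i^{m_j}$ annihilates $H_{j-1}$. The Euler class of $\chi_j^{\oplus m_j}$ is $x_j^{m_j}$. So the Gysin sequence becomes a short exact sequence of $\Zb[x_1,\dots,x_n]$-modules
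\[
0\longrightarrow H_{j-1}\longrightarrow H_j\longrightarrow H_{j-1}\longrightarrow0,
\]
and every $x_i^{2m_j}$ annihilates $H_j$. By induction these sequences are exact for all $j$.

The torus acts freely on $W=W_1\times\dots\times W_n$, with quotient $\Pb=\prod_j\Pb^{m_j-1}$. Hence $X=(Z\times W)/T$ is a Zariski locally trivial bundle over $\Pb$ with fibre $Z$. For the action of $T$ on the fibres, it is a Seifert variety of rank $n$ over $B\times\Pb$. It is decomposable by Lemma \ref{lem:bundles}.

Let $q\colon X\to[Z/T]$ be the projection. We have $h(X)=H_n$. Composing the maps in the short exact sequences gives an injective \emph{incoming map} and a surjective \emph{outgoing map}
\[
q^*\colon H_0\longrightarrow h(X),\qquad \partial\colon h(X)\longrightarrow H_0.
\]
It remains to show that $q^*\partial=0$.

\smallskip
\emph{Step 3. The map $q^*\partial$ is induced by an algebraic cycle on $X\times X$.}
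Put $s=\sum_jm_j$ and $d=\dim X$. Let
\[
X'=X\times_{[Z/T]}X=(Z\times W\times W)/T,
\]
with projections $q_1,q_2\colon X'\to X$. The map $q_1$ is the base change of the tower of punctured vector bundles $q$. Composing its $n$ boundary maps $\delta$ from (M3), and then $q_2$, gives a morphism of motives of varieties
\[
\phi\colon M(X)(s)[2s-n]\longrightarrow M(X')\xrightarrow{\ q_2\ }M(X).
\]
Gysin triangles commute with smooth base change, so $\phi$ induces $q^*\partial$ on $h(X)$.

By Claim \ref{claim}, the target of $\phi$ is isomorphic to $M^c(X)[-n]$. The two shifts by $-n$ cancel. So by (M2), $\phi$ corresponds to an element
\[
\gamma\in\Hom(M(X)(s)[2s],M^c(X))=\CH^{d-s}(X\times X).
\]

\smallskip
\emph{Step 4. The cycle $\gamma$ acts as zero.}
The induced endomorphism of $h(X)$ depends additively on $\gamma$. As $h(X)$ is an $R$-vector space, it depends only on the image of $\gamma$ in $C^*(X\times X)$. That image is a linear combination of exterior products, because $X$ is decomposable.

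An exterior product $\alpha\times\beta$ with $\alpha\in\CH^k(X)$ corresponds to the composite
\[
M(X)(s)[2s]\xrightarrow{\ \alpha\ }\Zb(s+k)[2s+2k]\xrightarrow{\ \beta\ }M^c(X).
\]
Its action factors through $h(\operatorname{Spec}\Cb)=0$. Therefore $q^*\partial=0$, and $H_0=0$.
\end{proof}

\subsection{Proof of Claim \ref{claim}}\label{sec:claim}

We first describe $Z$ locally over $B$. All orbits have dimension $n$, so they are closed, and they are the fibres of $\pi$. Let $T/\Gamma$ be one of them. A basis of the characters of $T/\Gamma$ extends to eigenfunctions over an affine neighbourhood in $B$. After shrinking to a smaller affine neighbourhood $B'$, these functions are units. They define an equivariant map $\pi^{-1}(B')\to T/\Gamma$. Hence
\[
\pi^{-1}(B')\cong T\times^\Gamma Z',\qquad B'=Z'/\Gamma,
\]
with $Z'$ affine and $\Gamma$ finite.

For a quasi-projective $T$-variety $S$, the finite quotients $(Z'\times S)/\Gamma$ glue to a variety $Z*S=(Z\times S)/T$ over $B$. The local description shows that the functor $S\mapsto Z*S$ has the following properties.
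\begin{itemize}
\item We have $Z*T=Z$, and $Z*S$ is proper if $S$ is.
\item It preserves open immersions, closed immersions, complements and open covers.
\item It commutes with products with $\Ab^1$, where $\Ab^1$ has the trivial action.
\end{itemize}

Put $U_0=\Pb^1\setminus\{\infty\}$ and $U_\infty=\Pb^1\setminus\{0\}$. Consider the following complexes of formal sums of $\Gm$-varieties, in cohomological degrees $-1$ and $0$:
\[
a=[\{0\}\oplus\{\infty\}\to\Pb^1],\qquad b=[U_0\oplus U_\infty\to\Pb^1],\qquad c=[\Gm\to0].
\]
The differentials of $a$ and $b$ are the sums of the inclusions. There is a chain map $a\to b$ given by the inclusions, and a chain map $c\to b$ given by the two inclusions with opposite signs. A product $K$ of $n$ such complexes is a complex of formal sums of $T$-varieties. Taking the total complex of representing presheaves gives a motive $M(Z*K)$.

Let $S$ be a quasi-projective variety with an action of the other $n-1$ factors of $T$. Then $M(Z*(a\times S))\to M(Z*(b\times S))$ is an isomorphism, because scaling contracts $U_0$ and $U_\infty$ equivariantly to $0$ and $\infty$. The map $M(Z*(c\times S))\to M(Z*(b\times S))$ is an isomorphism by Mayer--Vietoris. Both statements extend termwise from varieties $S$ to bounded complexes. Changing one factor at a time, we obtain
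\[
M(Z*a^n)\cong M(Z*b^n)\cong M(Z*c^n)=M(Z)[n].
\]

The terms of $Z*a^n$ are proper, so $M(Z*a^n)=M^c(Z*a^n)$. The differentials of $Z*(\Gm^j\times a^{n-j})$ are signed sums of closed immersions, so $M^c$ is defined on these complexes too. By the localisation triangle, restriction from $\Pb^1$ to $\Gm$ gives isomorphisms
\[
M^c(Z*(\Gm^j\times a^{n-j}))\xrightarrow{\ \sim\ }M^c(Z*(\Gm^{j+1}\times a^{n-j-1}))
\]
for $0\le j<n$. Their composite identifies $M(Z*a^n)$ with $M^c(Z)$. \qed

\section{Proof of the first theorem}\label{sec:first}

\begin{proposition}\label{prop:dm}
A decomposable separated Deligne--Mumford stack $\Xc$ with projective coarse space is acyclic.
\end{proposition}

\begin{proof}
We may assume $\Xc=[E/\GL_n]$ connected. Let $U\rtimes T$ be the group of upper triangular matrices. The stack $\mathcal F=[E/(U\rtimes T)]$ is a flag bundle over $\Xc$. So it is again a separated Deligne--Mumford stack with a projective coarse space $B$.

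The stack $Z=[E/U]$ has trivial stabilisers, since $U$ has no non-trivial finite subgroups. It is a $T$-torsor over $\mathcal F$. \'Etale locally on $B$, the stack $\mathcal F$ is the quotient of an affine scheme by a finite group. Hence $Z\to B$ is affine, and $\Oo_B$ is the sheaf of $T$-invariants. So $Z$ is a Seifert variety. For $\Xc=BG$ it is $U\backslash\GL_n/G$, lying over $B=\Fl(\Cb^n)/G$.

By Lemma \ref{lem:bundles}, $Z$ is decomposable. It is acyclic by Proposition \ref{prop:seifert}, and hence so is $\Xc$.
\end{proof}

\begin{lemma}\label{lem:formal}
For every connected stack $\Xc$ we have (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a). If $\Xc$ is acyclic for every prime field $R$ and every $R$-linear test object, then (d) holds.
\end{lemma}

\begin{proof}
The first two implications are in Theorem \ref{thm:totaro}. Assume (b), and let $E$ be a frame variety. The pullback $\CH^*(\Xc_K)\to\CH^*(E_K)$ is surjective for every $K$, so $E$ satisfies (b) too.

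Let $S$ be an irreducible variety. By (b) for $K=\Cb(S)$, any cycle on $E\times S$ is equivalent to a product $\alpha\times[S]$ plus a cycle supported on $E\times S'$, for some closed $S'\subsetneq S$. By induction on the dimension, $\CH_*(E)\otimes\CH_*(S)\to\CH_*(E\times S)$ is surjective for every variety $S$. Taking $S=E$ and applying Lemma \ref{lem:bundles} over $\Zb$ gives (a).

For the last assertion, $E$ is acyclic whenever $\Xc$ is. So Lemma \ref{lem:test} and Theorem \ref{thm:totaro} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If (a) holds, then $\Xc$ is $R$-decomposable for every prime field $R$. By Proposition \ref{prop:dm}, it is acyclic for every $R$-linear test object. Lemma \ref{lem:formal} gives (d), as well as the remaining implications.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply Theorem \ref{thm1} to $BG$. By \cite[Theorem 1.1(b)]{scavia}, if $BG$ is mixed Tate then $H^i(\{BG\})=0$ for all $i\ne0$.
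\end{proof}

\section{Retracts from subtori}

\subsection{What is different}
If $G$ has positive dimension, then the torus acting on $\GL_n\times^GY$ may have infinite stabilisers, and Claim \ref{claim} no longer applies. We shall cut $[Y/G]$ down to a Deligne--Mumford stack by removing unstable points. The discarded pieces are governed by centralisers of subtori, to which the retraction of \S\ref{sec:torus} transports decomposability. We keep $R$ and $A$ fixed as before.

\subsection{Passing to centralisers}

\begin{lemma}\label{lem:central}
If $[Y/G]$ is decomposable and $S\subset G$ is a torus, then $[Y^S/C_G(S)]$ is decomposable.
\end{lemma}

\begin{proof}
The frame variety $E=\GL_n\times^GY$ is decomposable, and $S\subset\GL_n$ acts on it from the left. By Corollary \ref{cor:fixed}, $E^S$ is decomposable.

Let $C$ be the centraliser of $S$ in $\GL_n$, which is a product of general linear groups. Put $L=C\cap G=C_G(S)$. Representations of $S$ are semisimple, so the Lie algebra of $C$ surjects onto every tangent space of $(\GL_n/G)^S$. Thus all $C$-orbits in $(\GL_n/G)^S$ are open, and hence also closed. The part of $E^S$ over the orbit $C/L$ is $C\times^LY^S$. This variety is therefore decomposable. It is a $C$-torsor over $[Y^S/L]$, so Lemma \ref{lem:bundles} applies.
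\end{proof}

\subsection{Constructions from geometric invariant theory}
Let $G$ be reductive, possibly disconnected. Let $Y$ be a smooth projective $G$-variety with an ample linearised line bundle $\Lc$. We recall the stratification of the unstable locus due to Hesselink, Kempf, Kirwan and Ness.

\begin{theorem}[{\cite[\S\S12--13]{kirwan}}]\label{thm:hkkn}
The semistable locus $Y^{ss}$ is obtained from $Y$ by successively removing finitely many smooth closed $G$-stable subvarieties. Each such stratum $\Sigma$ comes with a one-dimensional torus $S\subset G$, its centraliser $L$, an open and closed $L$-stable subset $Y_\Sigma\subset Y^S$, and an ample $L$-linearised line bundle $\Lc_\Sigma$ on $Y_\Sigma$. These have the following properties.
\begin{enumerate}[(i)]
\item We have $\Sigma\cong G\times^PY_\Sigma^+$. Here $P=U\rtimes L$ with $U$ unipotent, and $Y_\Sigma^+$ is a smooth $P$-variety. The action of $S$ extends to an $L$-equivariant $\Ab^1$-deformation retraction of $Y_\Sigma^+$ onto the semistable locus $Y_\Sigma^{ss}$ of $(L,\Lc_\Sigma)$.
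\item The torus $S$ acts non-trivially on $\Lc|_{Y_\Sigma}$ and trivially on $\Lc_\Sigma$.
\item The bundle $\Lc_\Sigma$ is a power of $\Lc|_{Y_\Sigma}$ twisted by a character of $L$. This character is trivial on every central subtorus of $G^0$ that acts trivially on $\Lc$.
\end{enumerate}
\end{theorem}

The last sentence holds because the character is a multiple of a convex combination of weights of $\Lc$. The reference treats connected groups. In general one applies it to $G^0$, with a $G$-invariant norm on cocharacters, and takes the $G$-orbits of the resulting strata. The twisting character of $L^0$ is then invariant under $L$, so a power of it extends to $L$.

We say that $(G,Y)$ satisfies $(*)$ if $[Y^S/C_G(S)]$ is acyclic for every non-trivial torus $S\subset G$.

\begin{lemma}\label{lem:ss}
If $(G,Y)$ satisfies $(*)$, then $h([Y/G])\to h([Y^{ss}/G])$ is bijective for every $\Lc$.
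\end{lemma}

\begin{proof}
Let $S_0$ be the largest central subtorus of $G^0$ acting trivially on the total space of $\Lc$. We use induction on $\rk G-\dim S_0\geq0$. By the Gysin sequences, it suffices to show that $[\Sigma/G]$ is acyclic for each stratum $\Sigma$. By Theorem \ref{thm:hkkn}(i) and Lemma \ref{lem:bundles}, it suffices to show this for $[Y_\Sigma^{ss}/L]$.

The pair $(L,Y_\Sigma)$ satisfies $(*)$. Indeed, if $S'\subset L$ is a torus, then $SS'$ is a non-trivial torus with $C_L(S')=C_G(SS')$, and $Y_\Sigma^{S'}$ is open and closed in $Y^{SS'}$.

The group $L$ is reductive of the same rank as $G$. By (ii) and (iii), the central torus $SS_0\subset L^0$ acts trivially on $\Lc_\Sigma$ and is strictly larger than $S_0$. So the induction applies to $(L,Y_\Sigma,\Lc_\Sigma)$; in particular, there are no strata when $\dim S_0=\rk G$. We obtain $h([Y_\Sigma^{ss}/L])\cong h([Y_\Sigma/L])$, and this vanishes by $(*)$ for the torus $S$.
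\end{proof}

\begin{lemma}\label{lem:generic}
Let $V$ be a faithful representation of $G$, and put $Y'=Y\times\Fl(V)$. There is an ample linearised line bundle on $Y'$ for which every semistable point has finite stabiliser.
\end{lemma}

\begin{proof}
Let $\Lc_1,\dots,\Lc_n$ be the successive quotients of the tautological flag. The bundle $\Lc_\theta=\Lc\boxtimes\bigotimes_i\Lc_i^{\theta_i}$ is ample for all $\theta\in\Zb^n$ in a non-empty open cone. Fix a maximal torus $T_G\subset G$.

Suppose that some $\Lc_\theta$-semistable point has infinite stabiliser. Then so does a point whose orbit is closed in the semistable locus. That orbit is affine, so its stabiliser is reductive and contains a non-trivial torus. After translation we find a semistable point $y$ whose stabiliser in $T_G$ has a non-trivial identity component $S$. By semistability, $S$ acts trivially on the fibre of $\Lc_\theta$ at $y$.

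The weights of $S$ on the fibres of the $\Lc_i$ are its weights on $V$, and these are not all zero. So $\theta$ lies in a proper affine subspace, which depends only on $S$ and on the component of $(Y')^S$ containing $y$. Only finitely many subgroups of $T_G$ occur as stabilisers on $Y'$, so there are finitely many such subspaces. Choose $\theta$ outside their union.
\end{proof}

\section{Proof of the second theorem}\label{sec:second}

\begin{proposition}\label{prop:general}
Let a linear algebraic group $G$ act on a smooth projective variety $Y$. If $[Y/G]$ is decomposable, then it is acyclic.
\end{proposition}

\begin{proof}
We use induction on $\dim G$, for all $Y$ at once. By Lemma \ref{lem:bundles} we may replace $G$ by a Levi subgroup, and so assume that it is reductive. By the same lemma we may replace $Y$ by $Y\times\Fl(V)$. Lemma \ref{lem:generic} then provides a polarisation for which all semistable points have finite stabilisers.

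We verify $(*)$. Let $S\subset G$ be a non-trivial torus with centraliser $L$. By Lemma \ref{lem:central}, $[Y^S/L]$ is decomposable. Choose a subtorus $S_1\cong\Gm$ of $S$. It is central in $L$, and $\Cb[L]\to\Cb[S_1]$ is surjective. So there is a non-zero representation $V_1$ of $L$ on which $S_1$ acts with weight one. Then
\[
[Y^S\times(V_1\setminus0)\,/\,L]\ \cong\ [Y^S\times\Pb(V_1)\,/\,(L/S_1)].
\]
The left side is decomposable by Lemma \ref{lem:bundles}. Since $\dim L/S_1<\dim G$, the right side is acyclic by induction. Lemma \ref{lem:bundles} now shows that $[Y^S/L]$ is acyclic.

By Lemma \ref{lem:ss}, it remains to show that $[Y^{ss}/G]$ is acyclic. This stack is open in $[Y/G]$, so it is decomposable. All semistable points are stable, so it is a separated Deligne--Mumford stack whose coarse space is the projective variety $Y/\!\!/G$. Proposition \ref{prop:dm} applies.
\end{proof}

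\begin{proof}[Proof of Theorem \ref{thm2}]
If (a) holds, then Proposition \ref{prop:general} shows that $[Y/G]$ is acyclic for every prime field $R$ and every $R$-linear test object. Lemma \ref{lem:formal} gives (d) and the remaining implications.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Lemma \ref{lem:formal}, $BG$ satisfies (a). By Lemma \ref{lem:central}, $BC_G(S)$ is then $R$-decomposable for every prime field $R$. It is mixed Tate by Proposition \ref{prop:general} and Lemma \ref{lem:formal}.
\end{proof}

\end{document}
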